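\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\whp{\textbf{whp}}
\newcommand\wop{\textbf{wop}}
\newcommand\bd{\mathbf d}
\newcommand\be{\mathbf e}
\newcommand\bb{\mathbf b}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}

\begin{document}
\title[Rainbow Hamilton decompositions]
{Rainbow Hamilton decompositions of random regular graphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

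\begin{abstract}
Colour the edges of a random $2q$-regular graph on $n$ vertices at random
with $n$ colours, each used $q$ times. For every $q=q(n)$ with
$5\le q\le(n-1)/2$, with probability tending to 1 the edge set splits into
$q$ Hamilton cycles, each containing every colour. The bound 5 is best
possible.
\end{abstract}
\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if its edges have
distinct colours. Our graphs have $n$ vertices and there are $n$ colours,
so a rainbow Hamilton cycle has no colour to spare. We call a coloured graph
\emph{decomposable} if it is an edge-disjoint union of rainbow Hamilton
cycles. If there are $q$ cycles, the graph must be $2q$-regular with $q$
edges of each colour. Let $G_c(n,2q)$ be uniformly distributed over the simple
coloured graphs that meet these two conditions. We write \whp{} for `with
probability tending to 1 as $n\to\infty$'.

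Janson and Wormald \cite{JW} proved that, for fixed $q$, the graph
$G_c(n,2q)$ \whp{} has a rainbow Hamilton cycle if $q\ge4$, and \whp{} has
none if $q\le3$. They noted that it is \whp{} not decomposable for $q\le4$,
and asked what happens for $q\ge5$. We answer this over the whole range of
degrees.

\begin{theorem}\label{T1}
Let $q=q(n)$ be any integer with $1\le q\le(n-1)/2$. Then $G_c(n,2q)$ is
\whp{} a union of $q$ edge-disjoint rainbow Hamilton cycles if $q\ge5$, and
\whp{} is not if $q\le4$.
\end{theorem}

In particular, the theorem of \cite{JW} holds without the assumption that
$q$ is fixed. At the top of the range, Theorem~\ref{T1} says that for odd $n$
almost every colouring of $K_n$ with $n$ equally frequent colours has a
rainbow Hamilton decomposition.

Without colours and for fixed degree, Hamiltonicity is due to Robinson and
Wormald \cite{RW}, and Hamilton decompositions to Kim and Wormald \cite{KW}.
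Approximate rainbow decompositions were found by Ferber and Krivelevich
\cite{FK} in binomial random graphs with spare colours, and in
\cite{KKKO,MPS} in dense graphs with bounded colourings. Aigner-Horev, Hefetz,
Person and Trushkin \cite{AHPT} find one rainbow Hamilton cycle, with exactly
$n$ random colours, in pseudorandom graphs of degree at least of order
$\log^2n$. The closest exact results are those of Bowtell and Montgomery
\cite{BM}, who decompose a random Latin square into transversals, and of
Frieze and P\'erez-Gim\'enez \cite{FP}, who decompose random regular
hypergraphs of fixed degree into perfect matchings. As in \cite{FP}, we
control a second moment by the entropy inequalities of Bristiel and Caputo
\cite{BC}.

\begin{remark}
For polylogarithmic $q\to\infty$ we prove more: a sparse part of the graph may
be prescribed, together with its colours, and further edges may be forbidden.
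See Theorem~\ref{Tgrow}.
\end{remark}

Most of the work concerns unbounded $q$. For fixed $q$ we use small subgraph
conditioning, and for polylogarithmic $q$ a conditioned second moment. Graphs
of larger degree are cut into regular pieces of polylogarithmic degree, each
consisting of a small prescribed part and an almost uniform random part. A few
pieces may fail to be decomposable, and these are absorbed into the others.

\section{Triples, slots, and prescribed edges}

Put $L=\log n$. A quantity is \emph{polylogarithmic} if it is at most a fixed
power of $L$. An event holds \emph{with overwhelming probability} (\wop) if
its probability is $1-n^{-\omega(1)}$. The letters $c,C$ denote positive
constants. No exponent below has been optimised.

Vertices and colours are together called \emph{nodes}, and a coloured edge is
regarded as a triple of nodes. The \emph{degree vector} $\bd(H)$ of a coloured
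graph lists the number of edges at each node. It lies in the lattice $\Lambda$
of integer vectors whose vertex entries sum to twice the sum of the colour
entries. We use the maximum norm on $\Lambda$. Let $\be$ have entry 2 at each
vertex and 1 at each colour, and call $H$ \emph{balanced} if $\bd(H)$ is a
multiple of $\be$.

For an uncoloured graph $X$, let $\cU(\bd,X)$ be the uniform distribution on
simple coloured graphs with degree vector $\bd$ and no edge in $X$. Under it,
the graph is uniform given its degrees, and its colouring is uniform given the
colour frequencies. In the \emph{configuration model} (see \cite{W}), node
$v$ has $\bd_v$ \emph{slots}, and the slots are partitioned uniformly at
random into triples, each with two vertex slots and one colour slot.
Conditioning on the absence of loops, multiple edges and edges of $X$ gives
$\cU(\bd,X)$.

We deduce Theorem~\ref{T1} from the following two results, which are proved in
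Sections \ref{Slab}--\ref{Svar}.

\begin{theorem}\label{Tfix}
Theorem~\ref{T1} holds when $q$ is fixed.
\end{theorem}

\begin{theorem}\label{Tgrow}
Let the integer $K\to\infty$ be polylogarithmic, let
$\ell=\lceil K^{0.001}\rceil$, and let $1\le a\le K^{0.58}$. Let $A$ be a
simple coloured graph with at most $e^\ell$ edges, at most $a$ edges at each
node, and at most $\ell$ edges of any one colour at each vertex. Let
$X\supseteq A$ have polylogarithmic maximum degree, and let
$F\sim\cU(K\be-\bd(A),X)$. Then $A\cup F$ is decomposable with probability
$1-O(\zeta)$, where
\[
 \zeta=a\ell/K+\ell^4a^5/K^3=o(1).
\]
\end{theorem}

\section{Large degrees}

We need to know that a sparse random sample from $G=G_c(n,2q)$ is almost
uniform, even given some information about the other edges. Give the edges of
$G$ independent, identically distributed \emph{marks}. Partition the possible
marks, and hence the edges, into polylogarithmically many \emph{classes}, each
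of expected vertex degree at least $L^{10}$. One designated class must have
probability at least $1/3$. Some of the other classes, of polylogarithmic
expected degree, are declared \emph{open}. The resulting \emph{view} shows
\begin{itemize}
\item the degree vector of every class;
\item the edges of the open classes, with their colours and marks;
\item the complement of $G$, if $n-1-2q<L^{10}$.
\end{itemize}
Let $X$ be the graph of all pairs shown. The next two lemmas are proved in
Section~\ref{Ssample}.

\begin{lemma}\label{Lview}
Let $F$ be a class of polylogarithmic expected degree that is neither open nor
designated. Then \wop{} the conditional law of $F$ given the view is within
total variation distance $n^{-0.04}$ of $\cU(\bd(F),X)$.
\end{lemma}

A \emph{target} is a vector in $\Lambda$ with all entries between 1 and 17.

\begin{lemma}\label{Ltarget}
Let $\bb$ be a target, let $\bd\in\Lambda$ have all entries in
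$[L^{10}/2,3L^{10}]$, and let $X$ have polylogarithmic maximum degree. Then
$F\sim\cU(\bd,X)$ \whp{} has a subgraph with degree vector $\bb$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
Pass to subsequences. By Theorem~\ref{Tfix}, and Theorem~\ref{Tgrow} with
$A=X=\emptyset$, we may assume $q\ge L^{30000}$. Choose $h$ so that $K=q/2^h$
lies in $[L^{10000},2L^{10000})$. Let $B$, $J$ and $Q$ be the least powers of
two that are at least $3\sqrt KL$, $K^{0.43}$ and $K$, respectively. All
choices not described as random are made by fixed rules.

Any $x\in\Lambda$ is a sum of two vectors in $\Lambda$ within distance 2 of
$x/2$. Indeed, round the colour entries of $x/2$ so that their sum changes by
at most $1/2$, round the vertex entries so that their sum is unchanged, and
adjust one vertex entry by at most 1. Repeating this, we can \emph{split} $x$
into $2^j$ vectors of $\Lambda$, each within distance 4 of $x/2^j$.

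\smallskip\noindent\emph{Addresses and reservoirs.}
Give each edge an independent uniform \emph{address} in $\{0,1\}^h$. For a word
$w$, let $G_w$ consist of the edges whose address begins with $w$. At each
address $z$ set up $(h+1)B$ \emph{reservoirs}, each made of $\lceil L^2\rceil$
\emph{atoms}. Each edge of $G_z$ independently joins any given atom at $z$ with
probability $L^{10}/K$, and otherwise joins the \emph{core} $S_z$. Then
$\E\bd(S_z)=\bar K\be$, where $K-K^{0.502}\le\bar K\le K$. By Chernoff's
bound, \wop{} all $\bd(G_z)$ and $\bd(S_z)$ are within $\sqrt KL/2$ of their
means, and every atom has degrees in $[L^{10}/2,3L^{10}]$.

Suppose that a target is determined by $S_z$ and the vectors $\bd(G_{w0})$ for
proper prefixes $w$ of $z$. Then a given reservoir at $z$ \wop{} contains a
subgraph with that degree vector. To see this, take as classes the core and
the atoms at $z$, and the $h$ subcubes that branch off the path of prefixes
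leading to $z$. Open the core, and then open the atoms of the reservoir one at
a time. The target is visible throughout. By Lemmas \ref{Lview}
and~\ref{Ltarget}, outside an exceptional event of probability
$n^{-\omega(1)}$, each atom succeeds with conditional probability at least
$1/2$. There are at least $L^2$ atoms, so the claim follows.

\smallskip\noindent\emph{Balancing.}
Choose integers $k_z\in\{\lfloor K\rfloor,\lceil K\rceil\}$ with sum $q$. The
\emph{excesses} $\bd(G_z)-k_z\be$ sum to zero and have norm at most $\sqrt KL$.
We cancel them in rounds $t=1,\dots,h$. In round $t$, for each word $w$ of
length $t-1$, split the current total excess of the subcube $w0$ into $2^{h-t}$
vectors, and move one of these from $w0y$ to $w1y$ for each
$y\in\{0,1\}^{h-t}$. Afterwards every subcube with a prefix of length $t$ has
total excess zero. Thus all excesses vanish after round $h$.

Let $\mathsf M_t$ denote averaging over these subcubes. Round $t$ applies
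$I-\mathsf M_t$ to the excesses and adds an error of norm at most 4. Since
$(I-\mathsf M_t)(I-\mathsf M_{t-1})=I-\mathsf M_t$, every vector moved has norm
at most $2\sqrt KL+8h+4\le B$. By induction on $t$, the vectors moved into or
out of $z$ depend only on $\bd(G_{w0})$ for proper prefixes $w$ of $z$.

To realise the move of $x$ from $z$ to $z'$, split $x$ into $x_1,\dots,x_B$,
each of norm at most 5. From $B$ unused reservoirs at $z$, send subgraphs with
degree vectors $6\be+x_i$ to $z'$. From $B$ unused reservoirs at $z'$, send
back subgraphs with degree vector $6\be$. All these vectors are targets. We
obtain \wop{} a partition of $G$ into \emph{pieces} $P_z=S_z\cup A_z$ with
$\bd(P_z)=k_z\be$. Here $A_z$ has degrees at most $K^{0.505}$, and its edges
come from atoms at $z$ and at neighbouring addresses.

We also divide each piece into $J+1$ balanced \emph{parts} with degrees at most
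$K^{0.58}$. An edge meets three nodes, so by the Beck--Fiala theorem \cite{BF}
any coloured graph has a bipartition whose two degree vectors differ by at most
5. Iterating, divide $S_z$ into $J$ graphs with degree vectors within 5 of
$\bd(S_z)/J$, and so within $B/J$ of $\lfloor\bar K/J\rfloor\be$. Make each of
them balanced by adding subgraphs from $B/J$ of the remaining reservoirs at
$z$, with targets $6\be+x_i$ as before. What is left of $P_z$ is balanced and
lies in $A_z$; it is the last part.

\smallskip\noindent\emph{Absorbing.}
Group the addresses into \emph{clusters} of size $Q$ according to their first
$h-\log_2Q\ge1$ bits. It suffices to show that the union of the pieces in one
cluster is decomposable \wop. Take as classes the cores in the cluster, the
atoms at addresses in or adjacent to it, and what remains of each subcube
branching off the path to the cluster. Open all these atoms, and then open the
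cores one at a time. The first view determines every $A_z$ in the cluster, and
the parts of $P_z$ are determined once $S_z$ is open. Also, \wop{} no vertex
has $L$ edges of one colour in these cores and atoms, since this has
probability at most $n^2(n^{-1+o(1)})^L$.

Apply Lemma~\ref{Lview} to each core $S_z$ in turn, and Theorem~\ref{Tgrow}
with $A=A_z$ and $a=K^{0.505}$. Apart from exceptional views, $P_z$ fails to be
decomposable with conditional probability $O(K^{-0.471})$. Hence \wop{} at most
$QK^{-0.46}$ pieces fail, and together they have $o(Q)$ parts.

Next fix a part $P$ of any piece $P_z$ in the cluster, and open $S_z$ first.
For each other $z'$ in turn, apply the same two results with $A=P\cup A_{z'}$.
In fact $P$ has degrees $O(K^{0.57})$, so this is permitted, and $P\cup P_{z'}$
is decomposable with conditional probability $1-o(1)$. Hence \wop, for every
part $P$, at least $Q/2$ other pieces have a decomposable union with $P$.

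We may now greedily assign the parts of the failed pieces to distinct
decomposable pieces so that every union is decomposable. These unions and the
untouched pieces partition the edges of the cluster.
\end{proof}

\section{Sparse samples}\label{Ssample}

Fix positive polylogarithmic vertex degrees with even sum, and a graph $X$ of
polylogarithmic maximum degree. Call a simple uncoloured graph \emph{legal} if
it has these degrees and avoids $X$. A \emph{switching} replaces edges
$uv,u'v'$ by $uv',u'v$. Legal graphs exist, since the offending edges of a
multigraph can be switched away one at a time.

\begin{lemma}\label{Ltame}
Let $\nu$ be a distribution on legal graphs. Call $F$ \emph{tame} if
$\nu(F')\ge(1-n^{-0.9})\nu(F)$ for every legal $F'$ obtained from $F$ by a
switching. If $F\sim\nu$ is tame \wop, then $\nu$ is within total variation
distance $n^{-0.04}$ of the uniform distribution.
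\end{lemma}

\begin{proof}
Lift $F$ uniformly to a pairing $\pi$ of the vertex slots, and expose the pairs
in random order. Then \wop, at every step, the conditional probability that $F$
is not tame is at most $n^{-20}$. Condition on such a history, and suppose
first that $m\ge n^{0.1}$ pairs remain. Any pair can be legally switched with
all but $n^{o(1)}$ others. So for a set $Y$ of at most three unexposed pairs,
and $e\in Y$,
\begin{equation}\label{spread}
 \P(Y\subseteq\pi)\le(C/m)\P(Y-e\subseteq\pi)+n^{-20}.
\end{equation}

Suppose that each of $sy$ and $sy'$ could be added to the history without
creating a loop, a multiple edge or an edge of $X$. Exchanging $y$ and $y'$
maps a pairing containing $sy,s'y'$ to one containing $sy',s'y$. The image is
legal unless the vertex of $s'$ equals that of $y$ or is adjacent to it in
$F\cup X$, or another pair joins the vertices of $s$ and $y'$. By
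\eqref{spread}, these cases have probability at most
$(n^{o(1)}/m)\P(sy\in\pi)+n^{-18}$. Using tameness in both directions and
summing over $y'$, we get
\begin{equation}\label{next}
 \P(sy\in\pi)=\frac{1+O(n^{-0.9}+n^{o(1)}/m)}{2m}.
\end{equation}

With probability $1-n^{-0.8+o(1)}$, the last $\lceil n^{0.1}\rceil$ edges form
an induced matching in $F\cup X$. In that case all exchanges among them are
legal, and in the remaining steps the probability is
$(1+O(n^{-0.9}))/(2m-1)$.

These estimates hold for the uniform distribution too. Modify $\nu$ so that it
follows the uniform distribution after any exceptional history. By the chain
rule, its entropy relative to the uniform distribution is then at most
$n^{-0.1+o(1)}$. Pinsker's inequality completes the proof.
\end{proof}

The next proof uses exchanges of edges between two vertices, of the kind used
for enumeration in \cite{LW}.

\begin{proof}[Proof of Lemma~\ref{Lview}]
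Put $d=2q$. The \emph{type} of a pair outside $X$ is its class, or `non-edge'.
The probability of the observed colour data depends only on the sizes of the
classes. Hence, given the view, the assignment $\tau$ of types is uniform among
those with the given vertex degrees in each type, and the colouring of $F$ is
uniform. So it is enough to verify the hypothesis of Lemma~\ref{Ltame}.

Let $p_j$ be the unconditional probability that a pair has type $j$. Then
$np_j\ge L^{10}$, and some type other than $F$, say type 0, has $p_0\ge1/6$.
Let $n_{jk}(v,v')$ count the vertices $w$ with $\tau(wv)=j$ and $\tau(wv')=k$.
Call $\tau$ \emph{nice} if all degrees in each type $j$ are within a factor 2
of $np_j$, and, whenever $v\ne v'$, $j\ne k$ and $np_jp_k\ge L^9$,
\begin{equation}\label{nice}
 n_{jk}(v,v')\ge cnp_jp_k,\qquad
 \Bigl|\log\frac{n_{jk}(v,v')}{n_{kj}(v,v')+1}\Bigr|
 \le\varepsilon_{jk}:=\frac{CL}{\sqrt{np_jp_k}}.
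\end{equation}

We first show that $\tau$ is nice \wop. Let $Z$ be the number of common
neighbours of $v,v'$ in $G$, and let $d'=d-\mathbf1[vv'\in G]$. For two other
vertices $w,z$, condition on all of $G$ except which of them is joined to each
further vertex adjacent to exactly one of them. Those vertices, $2m$ say, are
divided uniformly into two halves. If $v,v'$ are among them, the chance that
both go to $w$ is $(m-1)/m$ times the chance that $v$ goes to $w$ and $v'$
to~$z$. Sum over $w,z$, treating the two values of $d'$ separately. This gives
\[
 k(n-2-2d'+k)\P(Z=k)\le(d'-k+1)^2\P(Z=k-1).
\]
Iterating, we see that if $n-1-d\ge L^{10}$ then \wop{}
$d'-Z\ge c\min(d,n-1-d)$. Applied to $w,z$, this shows that $m\ge2$ \wop. So
the reverse inequality also holds, up to a factor 2 and an additive error
$n^{-\omega(1)}$. Consequently $Z\ge cd^2/n$ \wop{} if $d^2/n\ge L^9/2$. (For
$d>2n/3$ this bound is trivial.) Given $G$, the variables $n_{jk}(v,v')$ and
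$n_{kj}(v,v')$ have the same binomial distribution, with $Z$ or $d'-Z$ trials.
Chernoff's bound now shows that $\tau$ is nice \wop.

Fix the view. Let $\Omega$ be the set of assignments with a given graph $F$, so
that the probability of $F$ is proportional to $|\Omega|$. By Markov's
inequality, it suffices to show that $F$ is tame if all but a fraction
$n^{-10}$ of $\Omega$ is nice. Let $F'$ arise by switching $uv,u'v'$ to
$uv',u'v$, with corresponding set $\Omega'$. Define
\[
 \Omega_{jk}=\{\tau\in\Omega:\tau(uv')=j,\ \tau(u'v)=k\},\qquad
 \Omega'_{jk}=\{\tau\in\Omega':\tau(uv)=j,\ \tau(u'v')=k\}.
\]
If $j\ne0$, a nice member of $\Omega_{jk}$ has at least $cn^2p_j$ four-cycles
$uv'zw$ with types $j,0,j,0$ that avoid $u'$ and $v$. Exchanging the types on
such a cycle gives a member of $\Omega_{0k}$, and each of these is reached at
most $(2np_j)^2$ times. Treating $u'v$ in the same way, we get
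\begin{equation}\label{corner}
 |\Omega_{jk}|\le Cp_jp_k|\Omega|.
\end{equation}

Clearly $|\Omega'_{jj}|=|\Omega_{jj}|$. For $j\ne k$ and $\tau\in\Omega_{jk}$
put
\[
 b(\tau)=\log\frac{n_{jk}(v,v')}{n_{kj}(v,v')+1},\qquad
 b'(\tau)=\log\frac{n_{jk}(u',u)}{n_{kj}(u',u)+1}.
\]
We pass from $\Omega_{jk}$ to $\Omega'_{jk}$ by changing the four pairs of the
switching, and then exchanging the types of $wv,wv'$ for a vertex $w$ counted
by $n_{jk}(v,v')$. The image has $n_{kj}(v,v')+1$ preimages, so
$|\Omega'_{jk}|\ge\sum_{\tau\in\Omega_{jk}}e^{b(\tau)}$.

The bound \eqref{nice} on $b$ is too weak by itself, but the first order terms
cancel. Pass from $\tau\in\Omega_{jk}$ to $\tau^*\in\Omega_{kj}$ by exchanging
the types of $uv'$ and $u'v$, and restoring the degrees by one exchange at
$(v,v')$ and one at $(u',u)$. This defines a bipartite graph between
$\Omega_{jk}$ and $\Omega_{kj}$. Along each of its edges
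\[
 b(\tau^*)=-b(\tau),\qquad b'(\tau^*)=-b'(\tau),\qquad
 \deg\tau/\deg\tau^*=e^{b(\tau)+b'(\tau)}.
\]
Suppose $np_jp_k\ge L^9$, and let $T$ consist of the members of
$\Omega_{jk}\cup\Omega_{kj}$ with $|b|,|b'|\le\varepsilon_{jk}$. This set
contains the nice ones, has no isolated vertex, and is a union of components.
Summing over its edges,
\[
 \sum_{\tau\in T}b(\tau)
 =\sum_{\tau\in T\cap\Omega_{jk}}b(\tau)\bigl(1-e^{b(\tau)+b'(\tau)}\bigr)
 =O(\varepsilon_{jk}^2|T|).
\]
Now use $e^b\ge1+b$, and discard the pairs of types with $np_jp_k<L^9$. By
\eqref{corner},
\[
 |\Omega|-|\Omega'|\le n^{-10}|\Omega|
 +\sum_{j\ne k}\frac{CL^9}{np_jp_k}|\Omega_{jk}|\le n^{-1+o(1)}|\Omega|.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ltarget}]
We use the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}: if a
random set $H$ of size $r\to\infty$ satisfies $\P(S\subseteq H)\le p^{|S|}$ for
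all $S$, then a binomial random set of density $Cp\log r$ \whp{} contains a
possible value of $H$.

Take $H\sim\cU(\bb,X)$. For the uniform distribution, \eqref{next} holds for
every history. Multiplying these bounds shows that $k$ given pairs are edges of
$H$ with probability at most $(C/n)^k$. (The last $n^{0.1}$ factors are needed
only if $k\ge n/2$, and can then be absorbed into $C^k$.) They receive given
colours with probability at most $(C/n)^k$. Thus $p=C/n^2$ is admissible, and a
binomial set of triples of density $L^2/n^2$ \whp{} contains a suitable graph.

The same holds if each pair outside $X$ is present with probability $L^2/n$ and
gets one uniform colour. This follows by changing the pairs one at a time, as
in McDiarmid's coupling \cite{McD}: the graph sought uses a pair at most once,
and the chance that the pair has a colour in a given set does not decrease.

Finally we embed this model in $F$ by sequential exposure, as in \cite{DFRS}.
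Expose $\lceil nL^3\rceil$ uncoloured edges of $F$ in random order. Then \whp{}
each vertex keeps half its slots. While this holds, \eqref{next} shows that
each unexposed pair outside $X$ is next with probability at least $c/n^2$. So
we can couple a constant proportion of the steps with independent uniform
proposals of pairs outside $X$, each of which is either already exposed or is
the next edge. Then expose the colours of the distinct proposed pairs. Each
colour \whp{} keeps half its slots, and so is next with probability at least
$c/n$. A second thinning leaves independent uniform colours on a uniform set of
at least $cnL^3$ pairs, which is enough.
\end{proof}

\section{Labellings and small subgraphs}\label{Slab}

We treat together the \emph{growing case} of Theorem~\ref{Tgrow} and the
\emph{fixed case}, in which $K=q\ge5$ and $A=X=\emptyset$. Put
$\gamma=1/(2K-1)$.

In the growing case we begin by revealing every edge of $F$ that meets another
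edge of $F$ of the same colour. The expected number of such pairs of edges is
$O(K^2)$. With probability $1-O(1/K)$ there are at most $K^3$ of them, and no
two share a node. Add these edges to $A$; this changes its parameters by at
most constant factors. Add to $X$ all three pairs of nodes in each revealed
edge, so that $X$ is now a graph on the nodes.

Give each vertex $2K$ slots and each colour $K$ slots, and let $A$ occupy some
of them. The others are \emph{free}, and we take a uniform configuration of
$N=Kn-|A|$ triples on them. A \emph{link} is a pair of slots in one triple. A
\emph{short pattern} is a link within a vertex, a link between nodes adjacent
in $X$, or two disjoint links joining the same two distinct nodes. The
unrevealed part of $F$ is the configuration conditioned on the event $\cA$ that
there is no short pattern. In the fixed case we declare that there are no short
patterns, so that $\cA$ is the whole space.

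\subsection*{Labellings}
A \emph{labelling} $\sigma$ maps the slots at each vertex bijectively to
$[K]\times\{+,-\}$, and those at each colour bijectively to $[K]$. The element
of $[K]$ is the \emph{index} of a label, and $\bar y$ is the label $y$ with its
sign reversed.

We draw $\sigma$ as follows. Each edge of $A$ independently chooses a direction
and a list of $\ell$ independent uniform indices. It takes the first entry $i$,
if there is one, that is in the list of no other edge of $A$ sharing a node
with it. Its slots then get the labels $(i,+),(i,-),i$, with signs given by
the direction. Each node independently completes its labels to a bijection,
uniformly at random. Call $\sigma$ \emph{valid} if every edge of $A$ took an
index. An edge fails with probability at most
$(Ca\ell/K)^\ell\le K^{-0.4\ell}$, so $\sigma$ is valid with probability
$1-O(1/K)$.

Each independent choice affects polylogarithmically many nodes. By the bounded
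differences inequality, if a statistic $S$ changes by $n^{o(1)}$ when one node
is relabelled, then
\begin{equation}\label{conc}
 \P(|S-\E S|>n^{1/2+\varepsilon})\le\exp(-n^{2\varepsilon-o(1)}).
\end{equation}

For valid $\sigma$, the edges of $A$ with index $i$ form a rainbow matching
$A_i$. Put $m_i=n-|A_i|$. Let $\cC_\sigma$ be the event that every triple has
labels $(i,+),(i,-),i$ for some $i$. On this event, the edges of index $i$ form
a directed rainbow 2-factor. It is a uniform permutation of $m_i$
\emph{elements}, namely the edges of $A_i$ and the vertices that they miss.
Each element has a free \emph{entry} slot labelled $(i,-)$ and a free
\emph{exit} slot labelled $(i,+)$. Let $\cH_\sigma\subseteq\cC_\sigma$ be the
event that all $K$ factors are Hamilton cycles. Then
$\P(\cH_\sigma\mid\cC_\sigma)=\prod_i m_i^{-1}$.

For a short pattern $\Gamma$, define $p_\Gamma$ and $\xi_\Gamma(\sigma)$ as
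products over its links $ss'$. A vertex--vertex link contributes $1/(2N)$ and
$2K\mathbf1[\sigma_s=\bar\sigma_{s'}]$, respectively. A vertex--colour link
contributes $1/N$ and $K\mathbf1[\text{the indices agree}]$. Put
\[
 \delta_\Gamma=\E\xi_\Gamma-1,\qquad
 \lambda_k=\sum_\Gamma p_\Gamma(1+\delta_\Gamma)^k\quad(k=0,1,2).
\]
The $\lambda_k$ are polylogarithmic. Call $\sigma$ \emph{typical} if it is
valid and all $m_i$, as well as $n\sum p_\Gamma\xi_\Gamma(\sigma)$, are within
$n^{0.51}$ of their means. (For invalid $\sigma$, count the free colour slots
labelled $i$, so that $\E m_i=N/K$.) In the fixed case every $\sigma$ is
typical. We study the following function of the configuration:
\[
 Z=\E_\sigma\bigl(\mathbf1[\sigma\text{ typical}]\,
   \mathbf1_{\cH_\sigma}/\P(\cH_\sigma)\bigr).
\]
If $Z>0$, the graph is decomposable.

\subsection*{Correlations}
The law of $\sigma$ is invariant under permuting the indices and reversing the
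sign of any one index. The mean zero functions of a vertex label split into two
inequivalent irreducible representations of this group: the even functions $E$,
of dimension $K-1$, and the odd functions $O$, of dimension $K$. For colour
labels only $E$ occurs. Hence the covariance between functions of $\sigma_s$
and of $\sigma_{s'}$ is a scalar $\rho_E(s,s')$ on $E$, a scalar $\rho_O(s,s')$
on $O$, and zero between $E$ and $O$. Explicitly,
\[
 (K-1)\rho_E=K\P(\text{the indices agree})-1,\qquad
 \rho_O=\P(\sigma_s=\sigma_{s'})-\P(\sigma_s=\bar\sigma_{s'}).
\]
Two free slots at one colour have $\rho_E=-1/(K-1)$. At one vertex, both
correlations equal $-\gamma$ in the fixed case, and $-(1+O(a/K))/(2K)$ in the
growing case. For free slots at different nodes they vanish in the fixed case,
and in the growing case they satisfy
\begin{equation}\label{corr}
 \max|\rho(s,s')|=O(1/K),\qquad \sum_{s,s'}\rho(s,s')^2=O(\zeta N/K^2).
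\end{equation}

To prove this, let $r_v$ be the number of free slots at $v$. A mean zero
function sums to zero over the slots of a node. So for free slots at $u\ne v$
we have $\rho(s,s')=C_{uv}/(r_ur_v)$, where $C_{uv}$ is the sum of $\rho$ over
pairs of occupied slots at $u$ and $v$. Such a pair contributes $O(1)$ if it
lies in one edge of $A$. If it lies in two edges, it contributes $O(\ell^2/K)$,
which bounds the chance that their lists meet. If these edges are at distance
more than 2 in the intersection graph of $A$, their outcomes are independent
and the contribution is $O(K^{-0.4\ell})$. Given $u$, there are $O(a^3)$ pairs
of edges at distance at most 2 with the first at $u$, and all nodes not met by
these are independent of $u$. Hence $|C_{uv}|=O(\ell+\ell^2a^2/K)$ and
$\sum_vC_{uv}^2=O(a\ell+\ell^4a^5/K^2)$, which gives \eqref{corr}.

With sums over ordered pairs of distinct free slots, put
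\[
 \gamma_{YY'}=\frac1{2N}\sum_{\text{vertex, vertex}}\rho_Y\rho_{Y'},\qquad
 \gamma_C=\frac1N\sum_{\text{colour, colour}}\rho_E^2,\qquad
 \gamma_\times=\frac1N\sum_{\text{vertex, colour}}\rho_E^2
\]
for $Y,Y'\in\{E,O\}$, and define
\begin{equation}\label{Gdef}
 \cG=(1-\gamma_{OO})^{-K^2/2}(1+\gamma_{EO})^{-K(K-1)}
 (1-\gamma_{EE}-2\gamma_{EE}\gamma_C-2\gamma_\times+\gamma_\times^2)^{-(K-1)^2/2}.
\end{equation}

\subsection*{Pairs of labellings}
Let $\sigma,\sigma'$ be independent. The factors of $\sigma$ are \emph{rows},
those of $\sigma'$ are \emph{columns}, and both are \emph{lines}. The
\emph{overlap} $M=(M^V,M^C)$ is the pair of matrices that count the free vertex
slots and the free colour slots with each pair of labels. It is
\emph{compatible} if
\[
 M^V_{yy'}=M^V_{\bar y\bar y'},\qquad M^C_{ij}=m_{ij}^++m_{ij}^-,
 \qquad\text{where }m_{ij}^\pm=M^V_{(i,+),(j,\pm)}.
\]
This is necessary for $\cC_\sigma\cap\cC_{\sigma'}$ to be nonempty. On that
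event the triples fall into \emph{cells} $(i,j,\pm)$ of sizes $m_{ij}^\pm$.
For valid labellings with compatible overlap, counting gives
\begin{equation}\label{Rdef}
 R:=\frac{\P(\cC_\sigma\cap\cC_{\sigma'})}{\P(\cC_\sigma)\P(\cC_{\sigma'})}
 =\frac{(2N)!}{2^N}\,
 \frac{\prod_{i,j}m_{ij}^+!\,m_{ij}^-!\,M^C_{ij}!}{\prod_i m_i!^2\,m_i'!^2}.
\end{equation}
Set $R=0$ unless both labellings are typical and $M$ is compatible. Let
$D_V\ge D_C$ be the entropies of $M^V/(2N)$ and $M^C/N$ relative to the uniform
distributions. Stirling's formula gives
\begin{equation}\label{Rbound}
 \log R\le N(D_V+D_C)+O(K^2L).
\end{equation}
Call $M$ \emph{central} if $ND_V\le n^{0.03}$.

The pair $(\sigma,\sigma')$ is \emph{typical} if both labellings are, and the
following counts are within $n^{0.6}$ of their means. First, the entries of $M$
and $n\sum p_\Gamma\xi_\Gamma(\sigma)\xi_\Gamma(\sigma')$. Secondly, for each
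row, the numbers of its vertex elements and of its edge elements with any given
$\sigma'$-labels at entry and exit, the means being conditional on $\sigma$.
Thirdly, the same counts for columns. Finally put
\begin{gather*}
 H=\P(\cA\cap\cH_\sigma\cap\cH_{\sigma'}\mid\cC_\sigma\cap\cC_{\sigma'})
   \prod_im_im_i',\\
 \chi=\prod_{\text{vertices }v}\sgn(\sigma'_v\sigma_v^{-1})\,(-1)^{o_v},
\end{gather*}
where $\sigma_v,\sigma_v'$ are the bijections at $v$, and $o_v$ counts the slots
at $v$ that are positive in $\sigma$ and negative in~$\sigma'$. The next three
sections prove the following lemmas.

\begin{lemma}\label{Lcyc}
Every typical pair with compatible overlap satisfies
$H\le(1+\chi)H_0+e^{-n^{0.1}}$. In the fixed case
$H_0=(1+\gamma)^{2K(K-1)}+o(1)$. In the growing case
$H_0=e^{2\kappa-\lambda_2+O(\zeta)}$, where $\kappa=K(1+\alpha^2/2)$ and
$\alpha=1-|A|/N$. In that case we also have, for typical $\sigma$,
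\[
 \P(\cA)\le e^{-\lambda_0+O(\zeta)},\qquad
 \P(\cA\mid\cH_\sigma)\ge e^{\kappa-\lambda_1-O(\zeta)}.
\]
\end{lemma}

\begin{lemma}\label{Llarge}
$\E(R;\ M\text{ not central})\le e^{-n^{0.02}}$.
\end{lemma}

\begin{lemma}\label{Lvar}
$\E((1+\chi)R;\ M\text{ central})\le(1+O(n^{-0.1}))\cG$.
\end{lemma}

We have $\E(Z^2;\cA)=\E(RH)$ and $H\le n^{2K}$. By \eqref{conc} and
\eqref{Rbound}, atypical pairs with central overlap contribute at most
$e^{-n^{0.1}}$. Since $|\log(H_0\cG)|$ is polylogarithmic, the lemmas give
\begin{equation}\label{second}
 \E(Z^2;\cA)\le(1+O(n^{-0.1}))H_0\cG.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tgrow}]
By the Cauchy--Schwarz inequality, Lemma~\ref{Lcyc} and \eqref{second},
\begin{equation}\label{CS}
 \frac1{\P(Z>0\mid\cA)}\le\frac{\P(\cA)\E(Z^2;\cA)}{\E(Z;\cA)^2}
 \le\cG\exp\Bigl(-\sum_\Gamma p_\Gamma\delta_\Gamma^2+O(\zeta)\Bigr).
\end{equation}
A single vertex--vertex link has $\delta_\Gamma=(K-1)\rho_E-K\rho_O$. Let $\Xi$
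be the contribution of loops to the sum in \eqref{CS}. Consider a pattern with
two links whose two nodes are labelled independently; the other two-link
patterns have total weight $n^{-1+o(1)}$. If $\rho,\rho'$ are the correlations
within its nodes, then $\delta_\Gamma=(K-1)\rho_E\rho_E'+K\rho_O\rho_O'$, with
the last term omitted if one node is a colour. In both cases this is
$(1+O(\zeta))/(2K)$. The weights $p_\Gamma$ sum to $(1+O(\zeta))K^2$ for two
vertices, and to $(2+O(\zeta))K^2$ for a vertex and a colour. So the sum in
\eqref{CS} is at least $\Xi+\frac34-O(\zeta)$.

By \eqref{corr}, we have $\gamma_{YY'}=(1+O(\zeta))/(2K)$,
$\gamma_C=(1+O(\zeta))/K$ and $\gamma_\times=O(\zeta/K^2)$. The terms of
$\log\cG$ that are linear in the $\gamma_{YY'}$ add up to
\[
 \frac1{4N}\sum_{\text{vertex, vertex}}\bigl((K-1)\rho_E-K\rho_O\bigr)^2
 =\Xi+O(\zeta).
\]
The terms in their squares contribute $\frac14+O(\zeta)$, the term
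$(K-1)^2\gamma_{EE}\gamma_C$ contributes $\frac12+O(\zeta)$, and the rest is
$O(\zeta)$. Thus the right side of \eqref{CS} is at most $1+O(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfix}]
The configuration is simple with probability bounded away from zero. For any
fixed $q$, the expected number of $\sigma$ for which $\cH_\sigma$ holds is
\[
 \frac{((2q)!\,q!)^n\,n!^{2q}\,2^{qn}}{n^q\,(2qn)!}
 =O(n^{-1/2})\Bigl(\frac{(2q)!\,q!}{(2q^2)^q}\Bigr)^n,
\]
which tends to zero for $q\le4$.

Let $K=q\ge5$. As in \cite{JW}, let $X_{ij}$, for $i\ge1$ and $0\le j\le i$,
count the cycles of length $2i$ in the vertex--colour incidence multigraph that
change from one triple to another at exactly $j$ colours. By
\cite[Lemma~3.3]{JW}, these are asymptotically independent Poisson variables
with means $\lambda_{ij}=\frac1{2i}\binom ij\gamma^{-i}(2K-2)^j$. The small
subgraph conditioning theorem \cite[Theorem~3.1]{JW} has the following further
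hypotheses. Under the measure weighted by $Z$, the joint factorial moments must
tend to those of independent Poisson variables with means
$\lambda_{ij}(1+\delta_{ij})$. Also, $\sum\lambda_{ij}\delta_{ij}^2$ must be
finite, and $\E Z^2/(\E Z)^2\le\exp(\sum\lambda_{ij}\delta_{ij}^2)+o(1)$. The
conclusion is that $Z>0$ \whp, conditional on $X_{ij}=0$ whenever
$\delta_{ij}=-1$.

The weighted measure is obtained by drawing $\sigma$ and conditioning on
$\cH_\sigma$. If we condition only on $\cC_\sigma$, the probability of a given
cycle is asymptotically multiplied by the trace of the product of the label
transitions around it. On the constants, $E$ and $O$, these have eigenvalues
$1,-\gamma,-\gamma$ at a vertex, $1,1,-1$ along a vertex--vertex link, and
$1,-1/(K-1),0$ at a change of triple. Conditioning on $\cH_\sigma$ excludes the
$2K$ ways of placing a cycle with $j=0$ inside one row, each of weight
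$\gamma^i$. It changes the other terms by factors $1+o(1)$. Therefore
\[
 \delta_{i0}=\gamma^i\bigl((-1)^i(K-1)-K\bigr),\qquad
 \delta_{ij}=(-1)^{i+j}\gamma^i(K-1)^{1-j}\quad(j\ge1).
\]
For disjoint cycles the calculation factorises, and unions of intersecting
cycles contribute $O(1/n)$. This gives the factorial moments. Summing the
logarithmic series,
\[
 \exp\Bigl(\sum\lambda_{ij}\delta_{ij}^2\Bigr)
 =(1-\gamma)^{-K^2/2}(1+\gamma)^{K(K-1)}
  \Bigl(1-\gamma-\frac{2\gamma}{K-1}\Bigr)^{-(K-1)^2/2}.
\]
This is $\lim H_0\cG$, since here $\gamma_{YY'}=\gamma$, $\gamma_C=1/(K-1)$ and
$\gamma_\times=0$. As $\E Z=1$, the last hypothesis follows from
\eqref{second}. Only $\delta_{10}$ equals $-1$, and $X_{10}$ counts loops.
\end{proof}

\section{Cycles}

\begin{proof}[Proof of Lemma~\ref{Lcyc}]
We consider three measures: unconditioned, conditioned on $\cC_\sigma$, and
conditioned on $\cC_\sigma\cap\cC_{\sigma'}$. Divide the free vertex slots and
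the free colour slots into classes according to the zero, one or two labels
involved. Order each class uniformly at random, and form triples from the next
unused slots of the appropriate classes, according to a fixed schedule.

Put $\theta=e^{-\sqrt L}$. Then $1/\theta=n^{o(1)}$ exceeds every
polylogarithmic quantity. For the first two measures, stop when a fraction
$\theta$ of the triples remains, in each row if there are rows. For the third,
stop when a fraction $\theta$ remains in each cell $(i,i,+)$ and a fraction
$\theta^2$ in every other cell. Rounding has no effect on our estimates.

A \emph{pattern} is a short pattern or the set of vertex--vertex links of a
cycle in a line. Let $\lambda$ be the expected number of patterns present when
we stop; we shall see that it is polylogarithmic. We claim that
\begin{equation}\label{survive}
 \P(\text{no pattern when we stop})=\exp(-\lambda+O(n^{-0.3})).
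\end{equation}

When we follow a line, each new exit slot is unused with probability at least
$\theta^2/2$. So \wop{} all its paths and cycles have at most $\theta^{-3}$
elements. The expected number of pairs of distinct patterns that share a triple
is $n^{-1+o(1)}$. Indeed, name them so that the second has a link outside the
first, and condition on the first. The second can be found from the shared
triple by exposing $n^{o(1)}$ slots. One newly exposed slot must belong to a
node that has already been seen or is adjacent in $X$ to such a node, and this
has probability $n^{-1+o(1)}$.

Let $h_t$ be the conditional probability that step $t$ completes a pattern.
The preceding paragraph gives $\sum_t\E h_t=\lambda+O(n^{-0.9})$. Every class
has $n^{1-o(1)}$ unused slots, and each slot lies in $n^{o(1)}$ links that would
complete a pattern. So $h_t\le n^{-1+o(1)}$. A transposition in one of the
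orders changes $n^{o(1)}$ such links, and hence changes $h_t$ by
$n^{-2+o(1)}$. By Azuma's inequality for permutations,
$|h_t-\E h_t|\le n^{-1.4}$ except with probability $e^{-n^{0.15}}$. The
probability $u_t$ of having no pattern after $t$ steps therefore satisfies
\[
 u_t=u_{t-1}\bigl(1-\E h_t+O(n^{-1.4})\bigr)+O(e^{-n^{0.15}}).
\]
This proves \eqref{survive}. By typicality, under the measure with $k$
labellings the short patterns contribute $(1+O(\theta))\lambda_k$ to $\lambda$,
up to an error $O(n^{-0.3})$. Taking $k=0$ gives the bound on $\P(\cA)$.

\smallskip\noindent\emph{One labelling.}
In the growing case, the line cycles that are short patterns are those with one
element and those with two vertex elements. A fraction $\alpha+O(n^{-0.4})$ of
the elements are vertices. So the other cycles contribute
$\log(1/\theta)-1-\alpha^2/2+O(\theta)$ per row. If there is no pattern, row $i$
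consists of $\theta m_i$ paths, and the remaining triples join these into one
cycle with probability $1/(\theta m_i)$.

Consider the conditional expected number of short patterns completed after we
stop. It has mean $O(\theta\lambda_1)$, and a transposition changes it by
$n^{-1+o(1)}$. So it is $O(\theta\lambda_1)$ except with probability
$e^{-n^{0.15}}$. Conditioning the rows to be Hamilton cycles at most doubles it.
Together with \eqref{survive}, this gives the bound on $\P(\cA\mid\cH_\sigma)$.

\smallskip\noindent\emph{Two labellings.}
Fix a row. Let $P_{yz}$ be $2K$ times the probability, over $\sigma'$, that a
uniform element of the row has $\sigma'$-labels $y$ at its entry and $\bar z$
at its exit. The matrix $P$ is symmetric and stochastic. Its nontrivial
eigenvalues are the averages of $\rho_E$ and of $-\rho_O$ over the elements,
with multiplicities $K-1$ and $K$. Let $T$ be the diagonal matrix of the used
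fractions of the $2K$ cells of the row. By typicality, for $k\le\theta^{-3}$ the
expected number of its cycles with $k$ elements is
$k^{-1}\Tr((PT)^k)+O(n^{-0.3})$. The top eigenvalue of $PT$ is
$1-\theta/(2K)+O(\theta^2)$, and the others are within $O(\theta)$ of those
of~$P$. The same applies to columns.

We must subtract the patterns that are both row cycles and column cycles. If
the two cycles have different elements, then an edge of $A$ joins two elements
of the row cycle, and the expected number of these is $n^{-1+o(1)}$. If they
have the same $k$ elements, they lie in one cell, and their expected number is
at most $k^{-1}\sum_yP_{yy}^k+O(n^{-0.3})$ per row.

In the fixed case the last bound is asymptotically exact, with $P_{yy}=\gamma$.
The nontrivial eigenvalues of $P$ are $-\gamma$ and $\gamma$. Summing over the
$2K$ lines gives
\[
 \lambda=2K\log(2K/\theta)-2K(K-1)\log(1+\gamma)+o(1).
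\]
In the growing case, the diagonal entries and nontrivial eigenvalues of $P$ are
$O(1/K)$ by \eqref{corr}. Edge elements form a fraction $O(a/K)$ of all
elements, and so contribute $O(a/K^2)$ to each of these. Per line, cycles with
at least three elements contribute $\log(2K/\theta)-\frac32+O(K^{-2})$. Those
with two elements, not both vertices, contribute $(1-\alpha^2)/2+O(a/K^2)$. The
double counting is $O(a/K^2)$ per row. Thus
\[
 \lambda=\lambda_2+2K\log(2K/\theta)-2\kappa+O(\zeta).
\]
In both cases, \eqref{survive} equals $(\theta/2K)^{2K}H_0$, with $H_0$ as
stated.

\smallskip\noindent\emph{Closing the lines.}
Let $\chi_i$ be $-1$ raised to the total number of cycles in row $i$ and column
$i$ of the completed configuration. We claim that $\prod_i\chi_i=\chi$. Define
the sign of a directed perfect matching of all vertex slots as the sign of the
permutation that lists its ordered pairs. The labelling $\sigma$ gives two such
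matchings, directed from $+$ to $-$: one along the edges, and one within the
vertices. The product of their signs is $(-1)^{Kn-k}$, where $k$ is the number
of row cycles. Passing to $\sigma'$ multiplies the first sign by
$\prod_v(-1)^{o_v}$ and the second by $\prod_v\sgn(\sigma_v'\sigma_v^{-1})$.
This proves the claim.

Now complete every cell other than the cells $(i,i,+)$. A transposition within
a cell changes the cycle counts of its row and its column by one each. So the
$\chi_i$ are now determined. Transpositions of unused slots in the cells
$(i,i+1,+)$ show that, given the configuration at which we stopped, the vector
$(\chi_i)$ is uniform subject to its product. Hence the necessary condition
that all $\chi_i=1$ has conditional probability $2^{-K}(1+\chi)$.

Cell $(i,i,+)$ has $s=(1+O(n^{-0.3}))\theta m_i/(2K)$ triples left. If no cycle
has closed, the paths of row $i$ and those of column $i$ define two bijections
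from the unused entries to the unused exits. Let $\varpi$ be their quotient,
and suppose that it has $f$ fixed points. By Boccara's formula \cite{Bo} for
factorisations into two $s$-cycles, the probability that a uniform completion
makes both lines Hamilton cycles is
\[
 \frac1s\int_0^1\prod_{\text{cycles }c\text{ of }\varpi}
 \bigl((1-t)^{|c|}-(-t)^{|c|}\bigr)\,dt
 \le\frac1s\int_0^1e^{-(s-f)t(1-t)}\,dt.
\]
Here a fixed point gives the factor 1, and any other cycle gives a factor of
modulus at most $(t^2+(1-t)^2)^{|c|/2}$.

A fixed point is a row path and a column path with the same two end slots. If
the paths have the same elements, they stay in one cell and have both ends
unused. The expected number of these is $O(\theta s\sum_kP_{yy}^k)=O(\theta s)$,
where $y=(i,-)$. Paths that separate meet again with probability
$n^{-1+o(1)}$. A transposition changes $f$ by $O(1)$, so $f=O(\theta s)$ except
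with probability $e^{-n^{0.15}}$. The displayed bound is then
$(2+O(\theta))/s^2$. The $K$ last cells are completed independently, and
multiplying our estimates gives $H\le(1+\chi)H_0+e^{-n^{0.1}}$.
\end{proof}

\section{Large overlaps}

For $g\ge0$ on a finite set write $\Ent g=\E(g\log g)-\E g\log\E g$, with the
uniform measure. Bristiel and Caputo \cite[Theorem~1.1]{BC} proved that, for a
uniform $s$-subset $J$ of $[k]$,
\begin{equation}\label{BC1}
 \E\Ent(g|_J)\ge\frac{\log s}{\log k}\Ent g.
\end{equation}
Put $\beta_k=\log k!/(k\log k)$; this sequence increases to 1. The permanent
inequality of \cite{BC} says that, for a uniform permutation $\tau$ of $[k]$,
functions $g_i\ge0$ and $0<\beta\le\beta_k$,
\begin{equation}\label{BC2}
 \E\prod_ig_i(\tau_i)^\beta\le\prod_i(\E g_i)^\beta.
\end{equation}
Equivalently, the relative entropy of any distribution on permutations is at
least $\beta_k$ times the sum of the relative entropies of its marginals.

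\begin{proof}[Proof of Lemma~\ref{Llarge}]
There are $n^{O(K^2)}$ possible overlaps. Fix a typical $\sigma$, and a
compatible value $m$ that is not central and has the margins of two typical
labellings. By \eqref{Rbound}, it suffices to show that
\begin{equation}\label{goal}
 \P(M=m,\ \sigma'\text{ valid})\le\exp\bigl(-N(D_V+D_C)-cND_V\bigr).
\end{equation}

\smallskip\noindent\textbf{Case 1: $K\to\infty$.}
Let $g$ denote the two matrices of $m$, each scaled to have mean entry 1. On
the event $M=m$, the product of $g(\sigma_s,\sigma'_s)^{3/4}$ over the free
slots equals $\exp(\frac34N(2D_V+D_C))$. We bound its expectation and apply
Markov's inequality.

Let $B_v,B_v'$ be the sets of labels at $v$ taken by edges of $A$. Condition on
the choices of these edges for $\sigma'$, and assume that they are valid and
give the right margins. By \eqref{BC2} at each node, and $x\le e^{x-1}$, the
conditional expectation of the product is at most
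\[
 \exp\Bigl(\frac34\sum_v\frac1{r_v}
 \sum_{y\notin B_v,\;y'\notin B_v'}(g_{yy'}-1)\Bigr).
\]
Write $g_{yy'}-1=f_{yy'}+u_y+w_{y'}$, where $f$ has zero margins and $u,w$ have
sum zero. Then $u_y,w_{y'}=O(n^{-0.49})$ by typicality. Their contribution to
the double sum is their inner product with the margins, which is
$O(Kn^{0.02})$. The contribution of $f$ is
\[
 S=\sum_v\frac1{r_v}\sum_{y\in B_v,\;y'\in B_v'}f_{yy'}.
\]
We now drop the restriction on the choices of the edges. By symmetry, $\E S=0$.
Split $f$ into $f^\flat=\min(f,1)$ and $f^\sharp=f-f^\flat$, and split $S$
accordingly. Since $x\log x-x+1\ge c\min((x-1)^2,|x-1|)$,
\[
 \|f^\flat\|_2^2+\|f^\sharp\|_1\le CK^2D_V.
\]
Each label lies in $O(an/K)$ of the sets $B_v$. Hence
$0\le S^\sharp\le C(a/K)ND_V$, and $\E S^\flat\le0$.

An edge that takes index $j$ contributes $O(a/K)$ to $S^\flat$. By the
Cauchy--Schwarz inequality, its contribution is also at most $h_j$ in modulus,
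for numbers $h_j$ with $\sum_jh_j^2\le CaK^{-2}\|f^\flat\|_2^2\le CaD_V$.

Fix the choices of all edges except $e$, and let $S_0$ be the value of
$S^\flat$ when $e$ has an empty list. For each edge $e'$ meeting $e$, let
$\Pi_{e'}$ be the set of entries in its list that are then in no neighbouring
list. These sets have size at most $\ell$. Each index lies in at most three of
them, one for each node of $e$. Hence $|S^\flat-S_0|=O(\ell a/K)=o(1)$.
Moreover, $|S^\flat-S_0|$ is at most the sum, over the entries $j$ in the list
of $e$, of
\[
 h_j^*=h_j+2\sum_{e':\,j\in\Pi_{e'}}\ \sum_{j'\in\Pi_{e'}}h_{j'},
 \qquad\text{and}\qquad \sum_j(h_j^*)^2\le C\ell^2\sum_jh_j^2.
\]
So the conditional variance of $S^\flat$ is at most $C\ell^4aD_V/K$. Expose the
$O(an)$ edges one at a time, and apply $e^x\le1+x+x^2$ to the martingale
differences. This gives $\E e^{3S^\flat/4}\le\exp(C\ell^4(a/K)^2ND_V)$.
Altogether, the left side of \eqref{goal} is at most
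$\exp(-\frac34N(2D_V+D_C)+o(ND_V))$. This suffices, as $D_C\le D_V$.

\smallskip\noindent\textbf{Case 2: $K$ is fixed.}
The nodes are independent. Identify the slots at a node with their
$\sigma$-labels. Condition on $M=m$, and let $I_V$ and $I_C$ be the relative
entropies of the bijection $\sigma'_v$ at a vertex and at a colour. By
superadditivity, $\P(M=m)\le e^{-n(I_V+I_C)}$. By the entropy form of
\eqref{BC2},
\begin{equation}\label{firstbound}
 I_C\ge K\beta_KD_C,\qquad I_V\ge2K\beta_{2K}D_V.
\end{equation}
Since $\beta_8+2\beta_{16}>2.02$, this proves \eqref{goal} for $K\ge8$.

For $K=5,6,7$ we also prove
\begin{equation}\label{secondbound}
 I_V\ge2K\beta_K^*D_C+K(D_V-D_C),
\end{equation}
where
\[
 \beta_K^*=\frac1{2K}\sum_{s=2}^K\sum_{t=0}^s
 \frac{\binom Ks\binom st2^{s-t}}{\binom{2K}{s+t}}
 (1-\eta_{st})\frac{\log s}{\log K},\qquad
 \eta_{st}=\frac{t(s-t)}{3(s+t)(s-1)}.
\]
Reveal the indices first and the signs afterwards. Given the indices, the signs
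are $K$ bits, independent under the uniform measure, and each bit governs two
slots. By superadditivity and convexity, they contribute at least
$\frac12\cdot2K(D_V-D_C)$ to $I_V$.

Reveal the indices of the slots in uniformly random order. Consider one slot,
and let $g$ be the density on $[K]$ of its index. Let $S$ be the multiset of
indices not yet revealed when we reach it, and let $\bar g_S$ be the mean of
$g$ over $S$. By the variational formula for relative entropy, the term of
this slot in the chain rule is at least $\Ent g-\E\log\bar g_S$. The law of $S$
has density $\bar g_S$ with respect to the following reference law: choose a
size uniformly in $[2K]$, and take the indices of a uniform set of signed
labels of that size. Condition on $S$ having $s$ distinct indices, of which $t$
are doubled. The probability of this is the weight used in $\beta_K^*$. With
$J$ the support of $S$, and with entropies and expectations under the reference
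law, our lower bound becomes
\[
 \Ent g-\Ent\bar g_S=\E\bigl(\Ent(g|_J)-\Ent(\bar g_S\mid J)\bigr).
\]

Given $J$, the function $\bar g_S$ is the image of $g|_J$ under the channel
that takes $j\in J$ and outputs a $t$-subset of $J$, giving double weight to
the subsets that contain $j$. The contraction coefficient of a channel for
relative entropy is the maximum of the coefficients of its restrictions to two
inputs \cite{OP}. For two inputs, the output contains exactly one of them with
probability $3t(s-t)/((s+t)(s-1))$, and otherwise gives no information. In the
first case the channel is binary symmetric with error $1/3$, which has
coefficient $1/9$ \cite{AG}. Hence
$\Ent(\bar g_S\mid J)\le\eta_{st}\Ent(g|_J)$. By \eqref{BC1}, the slot
contributes at least $\beta_K^*\Ent g$. The values $\Ent g$ for the $2K$ slots
sum to $2KD_C$, and \eqref{secondbound} follows.

Evaluating the finite sums and rounding down gives
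\[
\begin{array}{c|ccc}
 K&5&6&7\\ \hline
 \beta_K&0.594&0.611&0.625\\
 \beta_K^*&0.709&0.721&0.730
\end{array}
\]
So $\beta_K+2\beta_K^*>2.01$, and $(I_V+I_C)/K-D_V-D_C\ge0.01D_C$. By
\eqref{firstbound} and $\beta_{10}>0.65$, the same quantity is at least
$0.3D_V-D_C$. It is therefore at least $cD_V$, as required.
\end{proof}

\section{Variance}\label{Svar}

\begin{proof}[Proof of Lemma~\ref{Lvar}]
Take orthonormal bases of $E$ and $O$ for the uniform probability measure on
labels. Let $x=x(M)=(x^V,x^C)$ have coordinates
\[
 x^V_{\phi\psi}=\frac1{\sqrt{2N}}\sum_s\phi(\sigma_s)\psi(\sigma_s'),\qquad
 x^C_{\phi\psi}=\frac1{\sqrt N}\sum_s\phi(\sigma_s)\psi(\sigma_s'),
\]
where the sums are over the free vertex slots and the free colour slots,
respectively. This vector has mean zero and is uncorrelated with the margins
of~$M$. Let $\Sigma$ be its covariance. A coordinate of $x^V$ in block $YY'$ has
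variance $1+\gamma_{YY'}$, and a coordinate of $x^C$ has variance $1+\gamma_C$.
Corresponding coordinates of $x^V_{EE}$ and $x^C$ have covariance
$\gamma_\times/\sqrt2$. All other covariances vanish. Compatibility places $x$
in the subspace
\[
 U=\{x:\ x^V_{EO}=x^V_{OE}=0,\ x^V_{EE}=\sqrt2\,x^C\}.
\]
A central overlap has $|x|\le n^{0.02}$. For such $x$, with compatible $M$ and
typical margins, Stirling's formula in \eqref{Rdef} gives
\[
 R=(1+O(n^{-0.3}))R_0e^{\Phi(x)},\qquad
 \Phi(x)=\tfrac14|x^V|^2+\tfrac12|x^C|^2,
\]
where $R_0=n^{O(K^2)}$ depends only on $N$ and $K$. Let $\varphi_\Sigma$ be the
centred normal density with covariance $\Sigma$, and put
$\mathcal I(\Sigma)=\int_Ue^\Phi\varphi_\Sigma$. The integral factorises over
the pairs $\phi,\psi$. The $K^2$ pairs in $OO$, the $2K(K-1)$ mixed pairs and
the $(K-1)^2$ pairs in $EE$ give the three factors of \eqref{Gdef}, so that
\begin{equation}\label{gauss}
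 \mathcal I(\Sigma)/\mathcal I(I)=\cG.
\end{equation}

\smallskip\noindent\emph{The constant.}
Let $\cL$ be the lattice of pairs of integer matrices with zero margins, and
let $\cL_0$ be its compatible members. Identify both with their images
under~$x$. Then $\cL_0=\cL\cap U$ spans $U$, and both lattices have bases of
matrices with entries $0,\pm1$. Let $\omega$ be the covolume of $\cL$ divided by
that of $\cL_0$.

Fix typical $\sigma,\sigma'$, and rearrange the labels of $\sigma'$ uniformly
among all free vertex slots and among all free colour slots. Every
configuration then belongs to $\cC_{\sigma'}$ with the same probability, so
the ratio \eqref{Rdef} has mean exactly 1. The overlap now consists of two
independent hypergeometric tables. By Stirling's formula, its point
probabilities for $|x|\le n^{0.02}$ are $(1+O(n^{-0.3}))\varphi_I(x)$ times the
covolume of $\cL$. The compatible values lie in a coset of $\cL_0$, of mesh
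$n^{-1/2+o(1)}$. Summing over them gives
\begin{equation}\label{constant}
 R_0\,\omega\,\mathcal I(I)\le1+O(n^{-0.3}).
\end{equation}

\smallskip\noindent\emph{A local bound.}
We return to independent labellings. Define an integer linear map
$M\mapsto M^\circ\in\cL$ as follows. Subtract the compatible pair that has
$m^-=0$, has $m^+$ supported on the last row and column, and has the same
colour margins as $M$. Then adjust the last row and column of the vertex matrix
to make its margins zero. The difference $M-M^\circ$ depends only on the
margins, and $M^\circ\in\cL_0$ if $M$ is compatible. Put $W=U^\perp$. We show
that, if $|t|=O(n^{0.03})$ and $\Sigma t\in U$, then
\begin{equation}\label{local}
 \E\bigl((1+\chi)e^{\langle t,x\rangle};\ M^\circ\in\cL_0\bigr)
 \le(1+n^{-0.1})\,\omega\int_Ue^{\langle t,x\rangle}\varphi_\Sigma(x)\,dx
 +e^{-n^{0.1}}.
\end{equation}
Write the indicator as the average of $\psi(M^\circ)$ over the characters
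$\psi$ of $\cL/\cL_0$. Given $\sigma$ and the choices of the edges of $A$ for
$\sigma'$, the expectations factorise over the nodes. At each node the factor
from $e^{\langle t,x\rangle}$ is $1+o(1)$.

First consider the term with $\chi$. At each vertex, group the completions by
permuting three available positive labels among their slots. Each group gives
six terms of almost equal modulus. The product of the three even terms is minus
the product of the three odd terms, so their arguments cannot all be close.
Thus each vertex loses a factor $1-c$, and the whole term is at most $e^{-cn}$.

For the other term, use the basis of $\cL$ whose members have a single block
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ meeting the last
row and column. Suppose that $\psi$ has argument at least $n^{-0.4}$ in modulus
on one of them. Except with probability $e^{-n^{0.9}}$, there are $n/2$ nodes
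at which its two $\sigma$-labels are on free slots and its two $\sigma'$-labels
are available. At each such node, pair the completions that put these two
labels on these two slots. The node loses a factor $1-cK^{-2}n^{-0.8}$. Since
$\E e^{\langle t,x\rangle}\le e^{n^{0.07}}$ by the cumulant estimate below, such
characters contribute at most $e^{-n^{0.15}}$.

Any other character equals $e^{i\langle\vartheta,\cdot\rangle}$ with
$|\vartheta|\le n^{0.1+o(1)}$. On a short basis of $\cL_0$, the values of
$\langle\vartheta,\cdot\rangle$ are small multiples of $2\pi$, and so vanish.
Hence $\vartheta\in W$. In these coordinates Haar measure is
$\omega(2\pi)^{-\dim W}d\vartheta$.

We use the following bound \cite[Section~9]{FMN}. A sum of $k$ real variables
bounded by $b$, with a dependency graph of maximum degree less than $\Delta$,
has $r$th cumulant at most $2^{r-1}r^{r-2}k\Delta^{r-1}b^r$ in modulus. For
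complex variables it holds with an extra factor $2^r$: apply it to the real
parts of all rotations and take the top Fourier coefficient. Now
$\langle t,x\rangle+i\langle\vartheta,x(M^\circ)\rangle$ is a sum over slots of
this kind, with $b=n^{-0.4+o(1)}$ and $\Delta=n^{o(1)}$. So the cumulant series
converges, and its terms of order at least three sum to $n^{-0.2+o(1)}$. Also
$x(M^\circ)-x(M)$ is uncorrelated with $x(M)$, so it can only increase the
variance of the imaginary part. Therefore
\[
 \bigl|\E e^{\langle t,x\rangle}\psi(M^\circ)\bigr|
 \le\exp\bigl(\tfrac12\langle t,\Sigma t\rangle
 -\tfrac12\langle\vartheta,\Sigma\vartheta\rangle+n^{-0.2+o(1)}\bigr).
\]
Integrate over $\vartheta\in W$. Fourier inversion and $\Sigma t\in U$ give
\[
 \frac{e^{\langle t,\Sigma t\rangle/2}}{(2\pi)^{\dim W}}
 \int_We^{-\langle\vartheta,\Sigma\vartheta\rangle/2}\,d\vartheta
 =e^{\langle t,\Sigma t\rangle/2}\int_U\varphi_\Sigma
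 =\int_Ue^{\langle t,x\rangle}\varphi_\Sigma(x)\,dx,
\]
and \eqref{local} follows.

Finally, write $e^{\Phi(x)}=\E_te^{\langle t,x\rangle}$ for a centred normal
vector $t$. For central $M$, restricting to $|t|\le n^{0.03}$ changes this by a
relative error $n^{-\omega(1)}$. Adding a vector of $W$ to $t$ does not change
$\langle t,x\rangle$ on $U$. Since the eigenvalues of $\Sigma$ lie in
$[1/2,2]$, we can thus arrange that $\Sigma t\in U$ and $|t|=O(n^{0.03})$. As
$1+\chi\ge0$, we may drop the conditions of typicality and centrality, and
average \eqref{local} over $t$. This bounds the expectation in the lemma by
$(1+O(n^{-0.1}))R_0\,\omega\,\mathcal I(\Sigma)+n^{-1}$. The lemma follows from
\eqref{gauss} and \eqref{constant}.
\end{proof}

\end{document}
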